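# Colocalizing subcategories of singularity categories: complete intersections and a sharp converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verasdanis classified the colocalizing subcategories of the singularity category of a locally hypersurface ring, and gave a version for schemes. We determine exactly when a classification by subsets exists. If all local rings of a noetherian separated scheme are complete intersections, we classify the localizing and colocalizing submodules of its singularity category and of its homotopy category of injectives. If some local ring is not a complete intersection, we prove that none of these four lattices is distributive. In particular, costratification by the singular locus characterizes hypersurface singularities.

## 1. Introduction

Let $X$ be a noetherian separated scheme. Write $\mathsf K(X)=\mathrm K(\operatorname{Inj}X)$ for the homotopy category of complexes of injective quasi-coherent sheaves. Its subcategory $\mathsf S(X)$ of acyclic complexes is the *singularity category* [Kr].

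The category $\mathsf D(X)$ acts on both [S2]. Let $[G,-]$ be the right adjoint of $G\otimes-$. A localizing (respectively colocalizing) subcategory is a *submodule* if it is stable under all $G\otimes-$ (respectively all $[G,-]$). We write $\operatorname{Loc}_X$ and $\operatorname{Coloc}_X$ for the lattices of submodules, and $\operatorname{Loc}$ and $\operatorname{Coloc}$ for the lattices of all localizing and colocalizing subcategories. We do not assume that these lattices are sets. For affine $X$ the submodule condition is automatic.

### Previous results

- Verasdanis [V] proved that if $X$ has hypersurface singularities, then cosupport identifies $\operatorname{Coloc}_X\mathsf S(X)$ with the power set of $\operatorname{Sing}X$.
- Stevenson [S2] classified the *localizing* submodules of $\mathsf S(X)$ in that case, and also for complete intersections cut out in a regular ambient scheme.
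- Benson, Iyengar and Krause [BIK1, BIK2, BIK3] classified both kinds of subcategory for formal commutative noetherian dg algebras, for exterior algebras and for group algebras of finite $p$-groups. This covers the rings $k[t_1,\dots,t_c]/(t_1^p,\dots,t_c^p)$ in characteristic $p$.
- Complete intersections have been characterized through thick subcategories of the bounded derived category by Pollitz [P] and by Kato and Takahashi [KT]. Gratz and Stevenson [GS, Example 8.3] show that the lattice of these thick subcategories is not distributive for $k[s,t]/(s,t)^2$.
- For the *small* singularity category, Takahashi [T] extended the hypersurface classification of thick subcategories to dominant rings. These include all Golod rings, by Kobayashi and Mifune [KM].

### New results

A noetherian local ring is a *complete intersection* if its completion is a regular local ring modulo a regular sequence. Call $X$ *lci* if all its local rings are complete intersections. In that case let $c(x)=\operatorname{edim}\mathcal O_{X,x}-\dim\mathcal O_{X,x}$ and $B_x=k(x)[\chi_1,\dots,\chi_{c(x)}]$, with $|\chi_i|=2$. Put
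$$\Xi(X)=\coprod_{x\in X}\operatorname{Spec}^hB_x\quad\supseteq\quad\Xi^+(X)=\coprod_{x\in \operatorname{Sing}X}\mathbb P^{c(x)-1}_{k(x)},$$
where $\operatorname{Spec}^h$ is the set of homogeneous primes. In Section 3 we attach an object $\kappa_\xi\in\mathsf K(X)$ to each $\xi\in\Xi(X)$. Define
$$\operatorname{cosupp}Y=\{\xi\in\Xi(X):\operatorname{Hom}^*(\kappa_\xi,Y)\neq0\}.$$

**Theorem A.** *Let $X$ be lci. The assignments*
$$W\mapsto\{Y:\operatorname{cosupp}Y\subseteq W\},\qquad W\mapsto\operatorname{loc}(\kappa_\xi:\xi\in W)$$
*are lattice isomorphisms from the power set of $\Xi(X)$ onto $\operatorname{Coloc}_X\mathsf K(X)$ and $\operatorname{Loc}_X\mathsf K(X)$. They restrict to isomorphisms from the power set of $\Xi^+(X)$ onto $\operatorname{Coloc}_X\mathsf S(X)$ and $\operatorname{Loc}_X\mathsf S(X)$.*

**Theorem B.** *Let $X$ be any noetherian separated scheme, and let $\mathbb L$ be any one of*
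$$\operatorname{Coloc}_X\mathsf S(X),\quad\operatorname{Loc}_X\mathsf S(X),\quad\operatorname{Coloc}_X\mathsf K(X),\quad\operatorname{Loc}_X\mathsf K(X).$$
*The following are equivalent.*

1. *$X$ is lci.*
2. *$\mathbb L$ is isomorphic to the power set of a set.*
3. *$\mathbb L$ is distributive.*

**Corollary C.** *The category $\mathsf S(X)$ is costratified by $\operatorname{Sing}X$ in the sense of [V] if and only if $X$ has hypersurface singularities. The same holds for stratification by $\operatorname{Sing}X$.*

Theorem A extends the theorem of [V] to arbitrary codimension and to $\mathsf K(X)$, and it requires no ambient regular scheme. Its proof adapts the Koszul complex method of [ABIM, BIK1].

The main new result is the implication (3)⇒(1) of Theorem B for $\mathsf S(X)$. It shows that beyond complete intersections no support theory can classify these submodules by subsets. The thick subcategories of compact objects do not detect this. For example, $k[s,t]/(s,t)^2$ is artinian and dominant, so its small singularity category has only the two trivial thick subcategories.

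**Conventions.** We use the standard enhancements by presentable stable $\infty$-categories. Localizing subcategories are closed under all colimits, and colocalizing subcategories under all limits. A localizing subcategory generated by a set is well generated, so it satisfies Brown representability [N]. Orthogonals are taken with respect to $\operatorname{Hom}^*=\bigoplus_n\operatorname{Hom}(-,\Sigma^n-)$. Commutators are graded.

## 2. Reduction to a point

Let $(R,\mathfrak m,k)$ be a noetherian local ring, and let $K$ be the Koszul complex on a minimal generating set of $\mathfrak m$. Injective resolution identifies $\mathsf D^b(\operatorname{mod}R)$ with the compact objects of the compactly generated category $\mathrm K(\operatorname{Inj}R)$ [Kr]. Put
$$\mathcal T_R=\operatorname{loc}(k)\subseteq\mathrm K(\operatorname{Inj}R),\qquad\mathcal S_R=K^\perp\cap\mathcal T_R .$$
Thus $\mathcal T_R=\operatorname{Ind}(\operatorname{thick}_{\mathsf D(R)}k)$. Objects of $\mathcal T_R$ have $\mathfrak m$-torsion cohomology, so $\mathcal S_R$ consists exactly of the acyclic ones. It is both localizing and colocalizing in $\mathcal T_R$. Products in $\mathcal T_R$ always mean its own categorical products.

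The following is the usual local-to-global reduction; compare [S1, BIK3, V].

**Proposition 2.1.** *There are lattice isomorphisms*
$$\operatorname{Loc}_X\mathsf K(X)\cong\prod_{x\in X}\operatorname{Loc}\mathcal T_{\mathcal O_{X,x}},\qquad\operatorname{Coloc}_X\mathsf K(X)\cong\prod_{x\in X}\operatorname{Coloc}\mathcal T_{\mathcal O_{X,x}}.$$
*Both send $\mathsf S(X)$ to $(\mathcal S_{\mathcal O_{X,x}})_x$.*

*Proof.* Fix $x$. Let $R=\mathcal O_{X,x}$ and let $j:\operatorname{Spec}R\to X$ be the canonical map. Put $e_x=\mathrm R\Gamma_{\overline{\{x\}}}\mathcal O_X$, $f_x=j_*R$ and $g_x=e_x\otimes f_x$. These are tensor idempotents, and $g_x\otimes g_y=0$ for $x\ne y$. The $g_x$ generate $\mathsf D(X)$ as a localizing ideal [S1, Theorem 6.9].

The functors $f_x\otimes-=j_*j^*$ and $[f_x,-]$ have the same essential image, namely $\mathrm K(\operatorname{Inj}R)$. The action on this image factors through $\mathsf D(R)=\operatorname{loc}(R)$. Hence all its localizing and colocalizing subcategories are submodules.

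Inside it, $g_x\otimes\mathsf K(X)$ is the localizing subcategory generated by the objects $K\otimes M$ with $M\in\mathsf D^b(\operatorname{mod}R)$. This is $\mathcal T_R$. The subcategory $[g_x,\mathsf K(X)]$ is colocalizing. The standard equivalence between torsion and complete objects gives inverse equivalences
$$g_x\otimes-:[g_x,\mathsf K(X)]\rightleftarrows\mathcal T_R:[g_x,-].\tag{2.1}$$
Both preserve acyclicity, since $\mathsf S(X)$ is a localizing and a colocalizing submodule.

Let $\mathcal C$ be a colocalizing submodule and let $Y\in\mathsf K(X)$. The objects $G$ with $[G,Y]\in\mathcal C$ form a localizing ideal of $\mathsf D(X)$. So $Y\in\mathcal C$ if and only if $[g_x,Y]\in\mathcal C$ for all $x$. Thus $\mathcal C$ is determined by its intersections with the $[g_x,\mathsf K(X)]$.

Conversely, given colocalizing subcategories $\mathcal C_x\subseteq[g_x,\mathsf K(X)]$, the class
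$$\{Y:[g_x,Y]\in\mathcal C_x\text{ for all }x\}$$
is a colocalizing submodule. By orthogonality of the $g_x$, its intersections are the given $\mathcal C_x$. Together with (2.1), this proves the colocalizing statement. The localizing statement follows in the same way, using $g_x\otimes-$. ∎

For $Z\in\mathcal T_{\mathcal O_{X,x}}$ and $Y\in\mathsf K(X)$, the adjunctions give
$$\operatorname{Hom}^*(Z,Y)\cong\operatorname{Hom}^*(Z,[g_x,Y])\cong\operatorname{Hom}^*(Z,g_x\otimes[g_x,Y]).\tag{2.2}$$

## 3. Complete intersections

Let $R$ be a local complete intersection of embedding dimension $e$ and codimension $c$. Regard $K$ as a dg algebra and put $\mathcal T_K=\operatorname{Ind}(\operatorname{thick}_{\mathsf D(K)}k)$.

Write $\widehat R=Q/(f_1,\dots,f_c)$, where $(Q,\mathfrak n)$ is regular and the $f_i\in\mathfrak n^2$ form a regular sequence. Let $K^Q$ be the Koszul resolution of $k$ over $Q$. There are quasi-isomorphisms of augmented dg rings
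$$K\longrightarrow\widehat R\otimes_QK^Q\longleftarrow\operatorname{Kos}(f;Q)\otimes_QK^Q\longrightarrow\operatorname{Kos}(f;Q)\otimes_Qk=\Lambda .$$
Here $\Lambda$ is the exterior algebra on $c$ generators of homological degree one, with zero differential.

Let $B=k[\chi_1,\dots,\chi_c]$, with $|\chi_i|=2$ and zero differential. The BGG correspondence [ABIM, §7] now gives an equivalence
$$\operatorname{RHom}(k,-):\mathcal T_K\xrightarrow{\ \sim\ }\mathsf D(B).$$
It sends $k$ to $B$, and $K$ to a shift of $k$.

Let $\kappa(\mathfrak q)$ be the graded residue field of $B$ at $\mathfrak q$. We use the following form of [BIK2, Theorem 8.1] and [BIK3, Theorem 10.3].

> **(BIK)** The maps $W\mapsto\operatorname{loc}(\kappa(\mathfrak q):\mathfrak q\in W)$ and $W\mapsto\{\kappa(\mathfrak q):\mathfrak q\notin W\}^\perp$ identify the power set of $\operatorname{Spec}^hB$ with $\operatorname{Loc}\mathsf D(B)$ and $\operatorname{Coloc}\mathsf D(B)$. For compact $Z$, the subcategory $\operatorname{loc}(Z)$ corresponds to the support of the $B$-module $H^*Z$.

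Restriction of scalars and $K\otimes_R-$ preserve finite length homology. They therefore extend to functors $i_*:\mathcal T_K\to\mathcal T_R$ and $i^*:\mathcal T_R\to\mathcal T_K$. Since $\operatorname{Hom}_R(K,R)\cong\Sigma^{-e}K$, there are adjunctions
$$i^*\dashv i_*\dashv\Sigma^{-e}i^*.$$
In particular, both functors preserve all limits and colimits.

**Proposition 3.1.** *Taking preimages under $i_*$ and $i^*$ gives mutually inverse isomorphisms $\operatorname{Loc}\mathcal T_R\cong\operatorname{Loc}\mathcal T_K$ and $\operatorname{Coloc}\mathcal T_R\cong\operatorname{Coloc}\mathcal T_K$.*

*Proof.* *Step 1: both functors are conservative.* For $i^*$ this follows by adjunction, because $i_*k=k$ generates $\mathcal T_R$.

For $i_*$ it suffices to show that $i^*k$ generates $\mathcal T_K$. The compact object $\Sigma^{-e}i^*k$ corresponds to a dg $B$-module with cohomology $\operatorname{Ext}_R(k,k)$. By Tate's theorem (see [A]), this has Hilbert series $(1+t)^e/(1-t^2)^c$. It is thus a finitely generated $B$-module of dimension $c$, so it has full support. Now apply (BIK).

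*Step 2: $i_*i^*Y\in\operatorname{thick}(Y)$ and $i^*i_*Z\in\operatorname{thick}(Z)$ for all $Y$ and $Z$.* The first assertion holds because $K$ is a finite free $R$-complex.

The functor $i^*i_*$ is induced by the bimodule $K\otimes_RK$. Let $v_1,\dots,v_e$ be the exterior generators of $K$. The elements $w_j=v_j\otimes1-1\otimes v_j$ are cycles, and $K\otimes_RK$ is the exterior algebra on them over $K$. The powers of the ideal $(w_1,\dots,w_e)$ form a finite filtration whose factors are finite sums of shifts of the diagonal bimodule. So $i^*i_*$ has a finite filtration by finite sums of shifts of the identity functor. This filtration extends to the Ind-category.

*Step 3.* The augmented bar construction $(i^*i_*)^{\bullet+1}Z\to Z$ splits after applying $i_*$. As $i_*$ is conservative and preserves colimits, $Z$ is the colimit of the bar construction. By Step 2 all its terms lie in $\operatorname{thick}(i^*i_*Z)$. Hence $\operatorname{loc}(Z)=\operatorname{loc}(i^*i_*Z)$.

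Dually, since $i_*$ preserves limits, $Z$ is the limit of the cobar construction for $i_*\dashv\Sigma^{-e}i^*$. Hence $\operatorname{coloc}(Z)=\operatorname{coloc}(i^*i_*Z)$.

Exchanging the two functors gives the same equalities for $Y$ and $i_*i^*Y$. These four equalities say that the preimage maps are mutually inverse. ∎

**Proof of Theorem A.** For $\xi=(x,\mathfrak q)$, take $R=\mathcal O_{X,x}$, fix an equivalence $\mathcal T_K\simeq\mathsf D(B_x)$ as above, and define
$$\kappa_\xi=i_*\kappa(\mathfrak q)\in\mathcal T_R\subseteq\mathsf K(X).$$
By (BIK), Proposition 3.1 and adjunction, subsets $W\subseteq\operatorname{Spec}^hB_x$ classify the localizing and the colocalizing subcategories of $\mathcal T_R$, through
$$\operatorname{loc}(\kappa_{(x,\mathfrak q)}:\mathfrak q\in W)\qquad\text{and}\qquad\{\kappa_{(x,\mathfrak q)}:\mathfrak q\notin W\}^\perp .$$

For the irrelevant ideal $\mathfrak q_0$, the object $\kappa_{(x,\mathfrak q_0)}$ is a shift of $K$. So $\mathcal S_R$ corresponds to $k^\perp\subseteq\mathsf D(B_x)$. This contains $\kappa(\mathfrak q)$ exactly when $\mathfrak q\ne\mathfrak q_0$. Thus $\mathcal S_R$ corresponds to $\operatorname{Proj}B_x$ in both classifications. Proposition 2.1 and (2.2) finish the proof. ∎

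## 4. The homotopy Lie algebra

Sections 4–7 prove the following local statement.

**Theorem 4.1.** *If a noetherian local ring $R$ is not a complete intersection, then neither $\operatorname{Loc}\mathcal S_R$ nor $\operatorname{Coloc}\mathcal S_R$ is distributive.*

Fix such a ring and put $E=\operatorname{Ext}_R(k,k)$. We use three published results.

* **(F1)** $E$ is the universal enveloping algebra of a graded Lie algebra $\pi=\pi^{\ge1}$ with finite-dimensional components. The Poincaré–Birkhoff–Witt theorem (PBW) holds: ordered monomials in a homogeneous basis, with odd elements occurring at most once, form a basis. For the word-length filtration, $\operatorname{gr}E=\operatorname{Sym}(\pi^{\rm even})\otimes\bigwedge(\pi^{\rm odd})$. See [A, §10], which includes the conventions in characteristics 2 and 3.
* **(F2)** $\pi^n\ne0$ for all $n\ge1$, since $R$ is not a complete intersection [H].
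* **(F3)** $\operatorname{Ext}^i_E(k,E)\ne0$ for some $i$, and the sum of the solvable ideals of $\pi$ is finite-dimensional [FHJLT].

By PBW, a nonzero homogeneous even element of a graded Lie algebra is a non-zero-divisor on both sides in the enveloping algebra. Induction on word length shows that
$$[v,y]\in\pi^{>n}\cdot E^{<d}\qquad(v\in E^d,\ y\in\pi^n).\tag{4.1}$$

**Lemma 4.2.** *Let $0\ne y\in\pi^n$, and let $u,v\in E^d$ with $d<n$. If $yu=vy$, then $v=(-1)^{dn}u$ and $[y,u]=0$. In particular, $yu=0$ implies $u=0$.*

*Proof.* We have $y(u-(-1)^{dn}v)=[v,y]$. By PBW, multiplication $\pi^{\ge n}\otimes E^{<n}\to E$ is injective. By (4.1), both sides therefore vanish. ∎

Let $C\subseteq E$ be the graded subspace of elements that commute with $\pi^{\ge n}$ for some $n$.

**Lemma 4.3.** *There is $\nu\ge2$ such that $C\cap U(\pi^{\ge\nu})=k$.*

*Proof.* The centralizer in $\pi$ of the ideal $\pi^{\ge n}$ is an ideal. It is solvable, because its derived series eventually lies in $\pi^{\ge n}$, which it centralizes. So $C\cap\pi$ is finite-dimensional by (F3).

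Suppose the lemma is false. Let $\nu\geq 2$ exceed all degrees occurring in $C\cap\pi$. Choose a nonzero homogeneous $u\in C\cap U(\pi^{\ge\nu})$ of least positive degree.

We claim that $u$ is primitive. For homogeneous $y\in\pi$ of large degree,
$$0=\Delta[y,u]=[y\otimes1,\Delta u]+[1\otimes y,\Delta u].$$
The first summand lies in $E^{\ge|y|}\otimes E$ and the second in $E^{\le|u|}\otimes E$. So both vanish. It follows that
$$\Delta u\in\bigl(C\cap U(\pi^{\ge\nu})\bigr)\otimes U(\pi^{\ge\nu}),$$
and minimality of $|u|$ proves the claim.

By PBW, the primitives of $U(\pi^{\ge\nu})$ are spanned by $\pi^{\ge\nu}$ and, in characteristic $p>0$, by the powers $x^{p^i}$ of its even basis elements. Since $\operatorname{ad}(x^{p^i})=(\operatorname{ad}x)^{p^i}$, we get $[u,\pi]\subseteq\pi$. The Jacobi identity gives $[C,\pi]\subseteq C$. Hence $[u,\pi]\subseteq C\cap\pi^{\ge\nu}=0$.

Also $u\notin\pi$, by the choice of $\nu$. In characteristic zero this is a contradiction. In characteristic $p$ it shows that $u$ is an even central element of $E$, and a linear combination of powers of even basis elements of $\pi^{\ge\nu}$.

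Since $\nu$ can be arbitrarily large, we can choose such elements $u_1,u_2,\dots$ with $u_{j+1}\in U(\pi^{>|u_j|})$. Their leading forms in $\operatorname{gr}E$ are nonconstant forms in disjoint sets of polynomial variables, so they form a regular sequence. Thus $u_1,u_2,\dots$ is an infinite central regular sequence in $E^{>0}$. The long exact sequences of Ext then give $\operatorname{Ext}^i_E(k,E)=0$ for all $i$, contradicting (F3). ∎

Fix such a $\nu$, and put
$$L=\pi^{\ge\nu},\qquad U=U(L)\subseteq E.$$
From now on, $U$-modules are graded right modules, with $(\Sigma N)^i=N^{i+1}$. The groups $\operatorname{Hom}$ and $\operatorname{Ext}^1$ are those of this abelian category, and $\operatorname{Hom}^*$ includes maps of all degrees.

## 5. Embedding the modules over a free algebra

We construct an exact, fully faithful functor from finite-dimensional $k\langle a,b\rangle$-modules to $U$-modules. The construction is in the spirit of the classical constructions of rigid torsion-free abelian groups as direct limits.

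For each $m\ge1$ we will choose a nonzero $x_m\in L$ of even degree $n_m$, and a matrix of one of five types:
$$A_m=\begin{pmatrix}x_m&0\\ g\,y_m&x_m\end{pmatrix}\quad(\text{type }g\in\{0,1,a,b\}),\qquad A_m=\begin{pmatrix}x_m&y_m\\0&x_m\end{pmatrix}\quad(\text{type }+).$$
Here $y_m\in L$ is nonzero, of degree $n_m+1$ in the first case and $n_m-1$ in the second. Put $\sigma_m=n_1+\dots+n_m$ and $\sigma_0=0$.

Let $C_{\rm even}$ (respectively $C_{\rm odd}$) be the space of elements of $U$ that commute with all even (respectively odd) elements of $L$ of sufficiently large degree. By Lemma 4.3, $C_{\rm even}\cap C_{\rm odd}=k$.

**Lemma 5.1.** *The choices can be made so that:*

1. *$n_m\ge\sigma_{m-1}+m+3$ for all $m$;*
2. *each type occurs infinitely often;*
3. *a homogeneous element of $U$ that commutes with $x_m$ for all large $m$ of type $0$ lies in $C_{\rm even}$;*
4. *a homogeneous element of $U$ that commutes with $y_m$ for all large $m$ of type $1$ lies in $C_{\rm odd}$.*

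*Proof.* Suppose finitely many steps have been chosen. Fix a degree $d$ and a parity $\epsilon$, and start with $V=U^d$.

If $V\not\subseteq C_\epsilon$, there are homogeneous $z\in L$ of parity $\epsilon$ and of arbitrarily large degree with $[z,V]\ne0$. If $\epsilon$ is even, append a step of type $0$ with $x_m=z$. If $\epsilon$ is odd, append a step of type $1$ with $y_m=z$. Take $|z|$ large enough for (1). The other required element exists by (F2). Replace $V$ by $V\cap\ker(\operatorname{ad}z)$ and repeat. Since $U^d$ is finite-dimensional, after finitely many steps $V\subseteq C_\epsilon$.

Run this procedure infinitely often for each pair $(d,\epsilon)$. Between runs, insert one step of each type, using (F2) and respecting (1). ∎

For a finite-dimensional left $k\langle a,b\rangle$-module $M$, put
$$P_m(M)=\Sigma^{\sigma_m}(M\otimes_kU)\oplus\Sigma^{\sigma_m+1}(M\otimes_kU).$$
Let $a$ and $b$ act on $M$, and let $x_m$ and $y_m$ act on $U$ by left multiplication. Then $A_m$ is a homomorphism $P_{m-1}(M)\to P_m(M)$.

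In a basis of $M$, it is a triangular matrix over $U$ with all diagonal entries equal to $x_m$. So multiplication by $A_m$ on either side is injective. Define
$$F(M)=\operatorname{colim}_mP_m(M)=\bigcup_mP_m(M).$$
The functor $F$ is exact and faithful.

**Proposition 5.2.** *The map $\operatorname{Hom}_{k\langle a,b\rangle}(M,M')\to\operatorname{Hom}^*_U(F(M),F(M'))$ is bijective. In particular, the target is concentrated in degree zero.*

*Proof.* Write $P_m,A_m$ for the data of $M$, and $P'_m,A'_m$ for those of $M'$. Let $\phi:F(M)\to F(M')$ be homogeneous of degree $d$. Choose $m_0\ge\max(d,1)$ with $\phi(P_0)\subseteq P'_{m_0}$.

*Step 0: auxiliary quotients.* For each $l$, choose a complement $V_l$ of $kx_l$ in $L^{n_l}$. Since $L$ lives in degrees at least 2, the subspace
$$J_l=L^{n_l-1}\oplus V_l\oplus L^{>n_l}$$
is an ideal. The algebra $U_l=U(L/J_l)$ has the following properties.

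- The surjection $U\to U_l$ is bijective in degrees at most $n_l-2$.
- The element $x_l$ is a central non-zero-divisor in $U_l$, and $A_l$ and $A'_l$ become $x_l$ times identity matrices.
- The elements $x_1,\dots,x_{l-1}$ are non-zero-divisors in $U_l/(x_l)=U(L/L^{\ge n_l-1})$.

Bars will denote images in $U_l$.

*Step 1: $\phi(P_m)\subseteq P'_m$ for all $m\ge m_0$.* Suppose that $\phi(P_m)\subseteq P'_l$ with $l>m$. It suffices to show that $\phi(P_m)\subseteq P'_{l-1}$.

Let $z$ be the matrix of $\phi:P_m\to P'_l$, and let $w$ be the matrix of $\phi:P_0\to P'_{l-1}$. With $D=A_m\cdots A_1$ we have
$$A'_lw=zD.$$
The entries of $w$ have degree at most $d+\sigma_{l-1}+1\le n_l-2$.

In $U_l$ the equation reads $x_l\bar w=\bar z\bar D$. Right multiplication by $\bar D$ is injective modulo $x_l$. So $\bar z=x_l\bar z'$ for some matrix $z'$ over $U$, which we take homogeneous of the appropriate degrees. Cancelling $x_l$ gives $\bar w=\bar z'\bar D$. By the degree bound, $w=z'D$ over $U$. Then $A'_lz'D=zD$, so $z=A'_lz'$. This means that $\phi(P_m)\subseteq P'_{l-1}$.

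*Step 2: the matrices stabilize.* Let $u_m$ be the matrix of $\phi:P_m\to P'_m$. Its entries have degree at most $d+1$. For $m>m_0$ we have $A'_mu_{m-1}=u_mA_m$. Passing to $U_m$ and cancelling $x_m$ gives $u_{m-1}=u_m$. So there is a single block matrix with
$$u=\begin{pmatrix}u_{11}&u_{12}\\u_{21}&u_{22}\end{pmatrix},\qquad A'_mu=uA_m\quad\text{for all }m>m_0.\tag{5.1}$$

*Step 3: identifying $u$.* By the steps of type $0$, all entries of $u$ lie in $C_{\rm even}$. Hence, for all large $m$, the terms involving $x_m$ cancel from (5.1).

For large $m$ of type $+$, we get $y_mu_{21}=0$. For large $m$ of type $1$, we get $y_mu_{12}=0$ and $y_mu_{11}=u_{22}y_m$. By Lemma 4.2 and Lemma 5.1(4), it follows that $u_{12}=u_{21}=0$, that $u_{22}=(-1)^du_{11}$, and that the entries of $u_{11}$ lie in $C_{\rm odd}$. These entries are therefore scalars.

So $\phi=0$ if $d\ne0$. If $d=0$, then $u_{11}=u_{22}$ is a $k$-linear map $M\to M'$. The steps of types $a$ and $b$ show that it commutes with $a$ and $b$. Thus $\phi=F(u_{11})$. ∎

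Let $M_3=k^2$, with
$$a=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$
Let $M_1$ be the submodule spanned by the first basis vector, and let $M_2=M_3/M_1$. Put $F_i=F(M_i)$. We obtain an exact sequence
$$0\to F_1\to F_3\to F_2\to0.$$
By Proposition 5.2,
$$\operatorname{End}^*(F_i)=k,\qquad\operatorname{Hom}^*(F_i,F_j)=0\ \text{ for }(i,j)=(1,2),(2,1),(3,1),(2,3).\tag{5.2}$$

## 6. Filtered modules

Call a $U$-module *torsion-free* if every $x_m$ acts injectively on it. This property is preserved by extensions, direct sums and filtered colimits. Each $F(M)$ is torsion-free.

**Lemma 6.1.** *Let $\phi:F(M)\to N$ be homogeneous, and let $N'\subseteq N$ be a submodule with $N/N'$ torsion-free. If $\phi$ maps the finitely generated module $P_0(M)$ into $N'$, then $\operatorname{im}\phi\subseteq N'$.*

*Proof.* Let $v_m$ be the row of images in $N/N'$ of the basis of $P_m(M)$. Then $v_0=0$ and $v_mA_m=v_{m-1}$. Since $A_m$ is triangular with diagonal entries $x_m$, induction gives $v_m=0$ for all $m$. ∎

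Let $\mathcal B$ be one of the sets $\{F_1\}$, $\{F_2\}$, $\{F_3\}$, $\{F_1,F_2\}$. Let $\operatorname{Filt}\mathcal B$ be the class of modules $N$ that are unions of a continuous well-ordered chain $(N_\gamma)$, with $N_0=0$ and each factor $N_{\gamma+1}/N_\gamma$ either zero or a shift of a member of $\mathcal B$. Such an $N$ is torsion-free, and so is each $N/N_\gamma$.

Let $G$ be a shift of some $F_i$, and let $\phi:G\to N$ be nonzero. Apply Lemma 6.1 to the first $N_\gamma$ containing $\phi(P_0)$. The index $\gamma$ is neither zero nor a limit ordinal. Thus, for some $\delta$,
$$\phi(G)\subseteq N_{\delta+1},\quad\text{and the induced map }G\to N_{\delta+1}/N_\delta\text{ is nonzero}.\tag{6.1}$$

The next lemma is a transfinite version of Ringel's simplification [R].

**Lemma 6.2.** *The class $\operatorname{Filt}\mathcal B$ is closed under shifts, direct sums, extensions, kernels, images and cokernels. Moreover,*
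$$\operatorname{Filt}\{F_3\}\cap\operatorname{Filt}\{F_i\}=0\qquad(i=1,2).$$

*Proof.* Closure under shifts, sums and extensions is clear.

Fix $N\in\operatorname{Filt}\mathcal B$ together with a filtration. Call a submodule $N'$ *adapted* if, for each $\gamma$, the image of $N'\cap N_{\gamma+1}$ in $N_{\gamma+1}/N_\gamma$ is zero or everything. In that case the induced filtrations show that $N'$ and $N/N'$ lie in $\operatorname{Filt}\mathcal B$. Unions of chains of adapted submodules are adapted. If $N'$ is adapted, so is the preimage in $N$ of an adapted submodule of $N/N'$.

Let $G$ be a shift of a member of $\mathcal B$, and let $\phi:G\to N$ be nonzero. By (5.2), the map in (6.1) is an isomorphism. So $\phi$ is injective and $N_{\delta+1}=N_\delta\oplus\phi(G)$. In particular, $\phi(G)$ is adapted.

Now let $f:T\to N$ be any homomorphism, where $T\in\operatorname{Filt}\mathcal B$ has filtration $(T_\beta)$. Apply the previous paragraph successively to the maps
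$$T_{\beta+1}/T_\beta\longrightarrow N/f(T_\beta).$$
By transfinite induction, every $f(T_\beta)$ is adapted, and each of these maps is zero or injective. Hence $\operatorname{im}f$ is adapted in $N$. The kernel of the displayed map is the image of $\ker f\cap T_{\beta+1}$, so $\ker f$ is adapted in $T$. This proves the closure statements.

Finally, a nonzero module in $\operatorname{Filt}\{F_j\}$ contains a shift of $F_j$. By (6.1), a nonzero module in $\operatorname{Filt}\{F_3\}\cap\operatorname{Filt}\{F_1\}$ would give $\operatorname{Hom}^*(F_3,F_1)\ne0$. A nonzero module in $\operatorname{Filt}\{F_2\}\cap\operatorname{Filt}\{F_3\}$ would give $\operatorname{Hom}^*(F_2,F_3)\ne0$. Both contradict (5.2). ∎

Put $\mathcal W=\operatorname{Filt}\{F_1,F_2\}$. It contains $\operatorname{Filt}\{F_3\}$.

**Lemma 6.3.** *There are modules $I_1,I_2\in\mathcal W$ and a homomorphism $h:I_1\to I_2$ such that:*

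1. *$\operatorname{Ext}^1(N,I_j)=0$ for all $N\in\mathcal W$;*
2. *for $i,j\in\{1,2\}$, the space $\operatorname{Hom}^*(F_i,I_j)$ is zero if $i\ne j$, and is spanned by an inclusion $F_j\subseteq I_j$ if $i=j$;*
3. *$\operatorname{Hom}^*(N,h)$ is bijective for all $N\in\operatorname{Filt}\{F_3\}$.*

*Proof.* We iterate universal extensions, as in [ET]. Let $G$ range over the shifts of $F_1$ and $F_2$. For $N\in\mathcal W$, form the universal extension
$$0\to N\to N^+\to\bigoplus_GG\otimes_k\operatorname{Ext}^1(G,N)\to0.$$
By Lemma 6.1, $\operatorname{Hom}(G,-)$ commutes with direct sums of torsion-free modules. So by (5.2) the connecting map $\operatorname{Hom}(G,N^+/N)\to\operatorname{Ext}^1(G,N)$ is bijective. Hence $\operatorname{Hom}(G,N)=\operatorname{Hom}(G,N^+)$, and the map $\operatorname{Ext}^1(G,N)\to\operatorname{Ext}^1(G,N^+)$ is zero.

Start with $F_j$ and iterate through all countable ordinals, taking unions at limit ordinals. Let $I_j\in\mathcal W$ be the union of all stages. By Lemma 6.1, the groups $\operatorname{Hom}(G,-)$ do not change on passing to these unions either. This proves (2).

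Each $G$ has a telescope resolution of length one by countably generated free modules. So every class in $\operatorname{Ext}^1(G,I_j)$ comes from a countable stage, and is therefore zero. By Eklof's lemma [ET, Lemma 1], the vanishing of $\operatorname{Ext}^1(-,I_j)$ is preserved by transfinite extensions. This proves (1).

By (1), the inclusion $F_1\subseteq I_1$ extends to a map $\iota:F_3\to I_1$. Its kernel lies in $\mathcal W$, and it embeds in $F_2$ because it meets $F_1$ trivially. By (5.2) it contains no shift of $F_1$ and, being a submodule of $F_3$, no shift of $F_2$. So $\iota$ is injective.

The cokernel of $\iota$ lies in $\mathcal W$. By (1), the composite $F_3\to F_2\subseteq I_2$ therefore extends along $\iota$ to a map $h:I_1\to I_2$. By (1) and (2), both spaces $\operatorname{Hom}^*(F_3,I_j)$ are one-dimensional. As $h\iota\ne0$, assertion (3) holds for $N=F_3$. The general case follows by transfinite induction, using (1) and the five lemma at successor ordinals, and inverse limits at limit ordinals. ∎

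## 7. Failure of distributivity

Consider the functor $H=\operatorname{Hom}^*(k,-)$ from $\mathcal T_R$ to graded right $E$-modules, which we also regard as $U$-modules. Since $k$ is a compact generator, $H$ is homological, preserves coproducts, and detects zero objects.

**Lemma 7.1.** *There is an exact triangle $X_1\to X_3\to X_2\to\Sigma X_1$ in $\mathcal S_R$ with $0\ne HX_i\in\operatorname{Filt}\{F_i\}$ for $i=1,2,3$.*

*Proof.* Let $M$ have dimension $r$. The entries of $A_m$ lie in $E=\operatorname{End}^*(k)$. So these matrices define a sequence of morphisms between the objects
$$\Sigma^{\sigma_m}k^r\oplus\Sigma^{\sigma_m+1}k^r\in\mathcal T_R .$$
Its homotopy colimit $X(M)$ satisfies $HX(M)=F(M)\otimes_UE$. It is acyclic, because the cohomology of the $m$th term lies in degrees at most $-\sigma_m$, and $\sigma_m\to\infty$.

Put $X_1=X(M_1)$ and $X_3=X(M_3)$. The inclusion $M_1\subseteq M_3$ gives a morphism of sequences, and hence a morphism $X_1\to X_3$. Let $X_2$ be its cone. By PBW, $E$ is a free left $U$-module on the ordered monomials $v$ in a basis of $\pi^{<\nu}$. Thus $HX_1\to HX_3$ is injective, and
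$$HX_i\cong F_i\otimes_UE\ne0\qquad(i=1,2,3).$$

Put $E_j=\bigoplus_{|v|\le j}Uv=U\cdot E^{\le j}$. For $|v|=j$ and homogeneous $y\in L$, equation (4.1) gives
$$vy\equiv(-1)^{j|y|}yv\pmod{E_{j-1}}.$$
So the $E_j$ are $U$-subbimodules of $E$, and the $F_i\otimes_UE_j$ filter $HX_i$. The $j$th factor is a direct sum of copies of $\Sigma^{-j}F_i$, through the maps $f\mapsto(-1)^{j|f|}f\otimes v$. Hence $HX_i\in\operatorname{Filt}\{F_i\}$. ∎

**Proof of Theorem 4.1.** By Lemma 6.2, each class $\{Y\in\mathcal T_R:HY\in\operatorname{Filt}\mathcal B\}$ is a localizing subcategory.

*Localizing subcategories.* Put $\mathcal L_i=\operatorname{loc}(X_i)\subseteq\mathcal S_R$. Then $H\mathcal L_i\subseteq\operatorname{Filt}\{F_i\}$, so Lemma 6.2 gives $\mathcal L_3\cap\mathcal L_1=\mathcal L_3\cap\mathcal L_2=0$. On the other hand, the triangle of Lemma 7.1 gives
$$\mathcal L_3\cap(\mathcal L_1\vee\mathcal L_2)=\mathcal L_3\ne0.$$
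So $\operatorname{Loc}\mathcal S_R$ is not distributive.

*Colocalizing subcategories.* Put $\mathcal C_i=X_i^\perp\cap\mathcal S_R$. The triangle gives $\mathcal C_3\cap\mathcal C_2\subseteq\mathcal C_1$, and hence
$$(\mathcal C_3\cap\mathcal C_1)\vee(\mathcal C_3\cap\mathcal C_2)\subseteq\mathcal C_1.$$
It suffices to find an object of $\mathcal C_3\cap(\mathcal C_1\vee\mathcal C_2)$ outside $\mathcal C_1$.

Let $\mathcal J=\operatorname{loc}(X_1,X_2)\subseteq\mathcal S_R$. Then $X_3\in\mathcal J$ and $H\mathcal J\subseteq\mathcal W$. By Lemma 6.2, the long exact sequence of any triangle in $\mathcal J$ breaks into short exact sequences in $\mathcal W$. By Lemma 6.3(1), the functor $\operatorname{Hom}_U(H(-),I_j)$ is therefore cohomological on $\mathcal J$. It sends coproducts to products, so it is represented by an object $Y_j\in\mathcal J$. The map $h$ induces a morphism $Y_1\to Y_2$. Let $Y$ be its fibre.

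We have $\operatorname{Hom}^*(X_i,Y_j)=\operatorname{Hom}^*_U(HX_i,I_j)$. Lemmas 6.3 and 7.1 now give three facts.

- This group vanishes when $\{i,j\}=\{1,2\}$, by Lemma 6.3(2) and induction along the filtration of $HX_i$. So $Y_1\in\mathcal C_2$ and $Y_2\in\mathcal C_1$, whence $Y\in\mathcal C_1\vee\mathcal C_2$.
- The map $\operatorname{Hom}^*(X_3,Y_1)\to\operatorname{Hom}^*(X_3,Y_2)$ is bijective, by Lemma 6.3(3). So $Y\in\mathcal C_3$.
- We have $\operatorname{Hom}^*(X_1,Y)\cong\operatorname{Hom}^*_U(HX_1,I_1)$. This is nonzero by Lemma 6.3(1) and (2), because $HX_1$ contains a shift of $F_1$ with quotient in $\mathcal W$. So $Y\notin\mathcal C_1$.

Thus $\operatorname{Coloc}\mathcal S_R$ is not distributive. ∎

**Proof of Theorem B.** Theorem A gives (1)⇒(2), and (2)⇒(3) is clear. Suppose that some $R=\mathcal O_{X,x}$ is not a complete intersection. By Proposition 2.1, $\mathbb L$ contains $\operatorname{Loc}\mathcal S_R$ or $\operatorname{Coloc}\mathcal S_R$ as an interval. By Theorem 4.1, $\mathbb L$ is not distributive. ∎

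**Proof of Corollary C.** The cosupport used in [V] is $\{x:[g_x,Y]\ne0\}$. Under Proposition 2.1, it sends a colocalizing submodule $(\mathcal C_x)_x$ to $\{x:\mathcal C_x\ne0\}$. If this map is injective, each $\operatorname{Coloc}\mathcal S_{\mathcal O_{X,x}}$ has at most two elements. By Theorem 4.1, $X$ is then lci. By Section 3, each $\operatorname{Proj}B_x$ has at most one point, so $c(x)\le1$.

Conversely, suppose that $X$ has hypersurface singularities. By Section 3, the local lattice has two elements at each singular point and one element at each regular point. So the map is a bijection onto the power set of $\operatorname{Sing}X$. The argument for localizing submodules is the same. ∎
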